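\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{intro}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Ql}{\overline{\mathbf{Q}}_\ell}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Ag}{\mathcal{A}_g}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{Siegel modular varieties and the semisimplicity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent Let $\Ag$ be the moduli space over $\Q$ of principally polarized abelian varieties of dimension $g\geq 2$, and let $\Ag^*$ be its Satake compactification. A conjecture of Grothendieck and Serre (see \cite{tate}) predicts that the Galois group acts semisimply on the pure $\ell$-adic cohomology of an algebraic variety. We consider it here for the intersection cohomology of $\Ag^*$, and for Siegel and Hilbert--Siegel varieties of arbitrary level. For $\Ag$ we prove:

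\begin{intro}
Let $g\geq 2$, and let $\mathcal{V}_\ell$ be the $\ell$-adic local system on $\Ag$ defined by an irreducible algebraic representation of $GSp(2g)$. There is a set of primes $\ell$ of positive density for which
$$IH^i(\mathcal{A}^*_{g,\overline{\Q}},\mathcal{V}_\ell)$$
is a semisimple representation of $Gal(\overline{\Q}/\Q)$ for every $i$.
\end{intro}

\noindent A sharper statement, for an arbitrary $\ell$, is given in (5.3). The semisimplification of these groups was determined by Ta\"{\i}bi (\cite{taibi}), following Kottwitz and Morel. For the primes of Theorem 1, his formula therefore describes the Galois modules themselves, as Kottwitz conjectured (\cite{kott}).

Earlier semisimplicity theorems for Shimura varieties of higher dimension descend from an argument of Boston, Lenstra and Ribet (\cite{blr}). They are due to Nekov\'a\v{r} (\cite{nek}) for quaternionic Shimura varieties, to Fayad and Nekov\'a\v{r} (\cite{fn}) for certain unitary ones, and to Lee (\cite{lee}) for certain varieties of abelian type. Their geometric input is the Eichler--Shimura relation: Frobenius is annihilated by a Hecke polynomial. For Siegel varieties this approach needs strong hypotheses on the $2^g$-dimensional spin Galois representation, and these often fail. For example, if $g=3$ and the parameter is the sixth symmetric power of an elliptic modular form, the spin representation is $Sym^6\oplus 1$ up to twist. The Hecke polynomial then has a double root at every prime, and \emph{any} extension of one summand by the other satisfies the Eichler--Shimura relation.

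\medskip
\noindent We make no hypothesis on the spin representation. The proof has two steps.

\medskip
\noindent A. We show that Frobenius at $p$ is annihilated by the \emph{minimal} polynomial of the Satake parameter in the spin representation, whenever the parameter is regular in the dual group. It need not be regular in the spin representation. For this we use the action on cohomology of the whole algebra of matrix-valued class functions on the dual group. That action is an idea of Xiao and Zhu (\cite{xz}), with a precursor in the algebra of $p$-isogenies of Faltings and Chai (\cite{fc}, Ch.~VII). It was applied to congruence relations in \cite{kos}, \cite{wu} and \cite{dhkz}. We obtain it from the work of Caraiani, Hamann and Zhang (\cite{chz}) and of Fargues and Scholze (\cite{fs}).

\medskip
\noindent B. Semisimplicity of Frobenius elements does not in general imply that of the Galois action (for this question see \cite{fu}). It shows only that a maximal torus of the monodromy group fixes no non-zero vector in the Lie algebra of the unipotent radical. We prove that, in our situation, all the weights of this Lie algebra lie in the root lattice. Since every non-zero representation with that property has a zero weight, the radical is trivial.

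\medskip
\noindent The same two steps apply at any level, and over any totally real field, to the forms which are not endoscopic. The terms are defined in Sections 2 and 3.

\begin{intro}
Let $F$ be totally real and let $g\geq 2$. Let $\pi_f$ occur in the intersection cohomology of the Hilbert--Siegel varieties of genus $g$ over $F$, with any irreducible algebraic coefficients. Suppose that $\pi_f$ has a simple parameter $\Pi[d]$, with $\Pi$ cuspidal on $GL(n,\A_F)$ and $nd=2g+1$. If the $n$-dimensional $\ell$-adic representation $\rho_\Pi$ is irreducible, then the Galois action on the $\pi_f$-isotypic part of each $IH^i$ is semisimple. In particular this action is semisimple
\begin{enumerate}
\item for every $\ell$, if $\Pi$ is square integrable at some finite place;
\item for a set of $\ell$ of density one, if $7\nmid n$;
\item for a set of $\ell$ of positive density, in all cases.
\end{enumerate}
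\end{intro}

\noindent Step A alone gives the form of the conjecture which concerns a single Frobenius element. Here $\ell$ is unrestricted.

\begin{intro}
Let $g$ and the coefficients be as in Theorem 1. There is a set of primes $p$ of density one such that, for every $\ell\neq p$ and every $i$, Frobenius at $p$ acts semisimply on $IH^i(\mathcal{A}^*_{g,\overline{\Q}},\mathcal{V}_\ell)$.
\end{intro}

\noindent\textbf{Remarks.}

\medskip
\noindent 1. The conjecture predicts Theorem 1 for all $\ell$, and we do not prove this. The restriction enters at one point only, the irreducibility of the Galois representations attached to self-dual cusp forms on $GL(n)$, for which we quote Patrikis and Taylor (\cite{pt}). Nor do we treat endoscopic forms of level greater than one.

\medskip
\noindent 2. Theorems 1 and 3 rely on \cite{taibi}, and through it on Arthur's classification (\cite{arthur}). The proof of Theorem 2 uses neither.

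\medskip
\noindent 3. The image of $H^i_c(\mathcal{A}_{g,\overline{\Q}},\mathcal{V}_\ell)$ in $H^i(\mathcal{A}_{g,\overline{\Q}},\mathcal{V}_\ell)$ is a subquotient of $IH^i$. Hence Theorems 1 and 3 hold for this inner cohomology as well.

\section{Background}

\subsection{Monodromy groups.}

Let $K$ be a number field with absolute Galois group $\Gamma_K$. By an \emph{$\ell$-adic representation} of $\Gamma_K$ we mean a continuous representation on a finite dimensional $\Ql$-vector space, unramified outside a finite set of places. We write $\Phi_w$ for a geometric Frobenius element at a finite place $w$.

The \emph{monodromy group} $H$ of a representation is the Zariski closure of its image. It becomes connected after a finite extension of $K$. The representation is semisimple if and only if the identity component $H^0$ is reductive, so semisimplicity may be tested on any open subgroup of $\Gamma_K$. The representation is \emph{strongly irreducible} if it is irreducible under $H^0$.

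We use Cebotarev's theorem in two ways. First, the Frobenius elements at a set of places of density one are dense in the image of $\Gamma_K$. Second, if $H$ is connected and $Z$ is a proper closed subset of $H$ stable under conjugation, the places $w$ with $\Phi_w\in Z$ have density zero (Serre; see \cite{rajan}, Theorem 3).

\subsection{Regular representations.}

Call an $\ell$-adic representation \emph{regular} if it is Hodge--Tate at some place above $\ell$, with distinct weights for some embedding of the completion in $\Ql$. The Hodge--Tate cocharacter takes values in $H^0$, after extension of scalars. Hence a maximal torus of $H^0$ acts on a regular representation with distinct weights.

\begin{prop}
Let $\rho$ be a regular $\ell$-adic representation of $\Gamma_K$.

\noindent (i) If its monodromy group is connected, then $\rho(\Phi_w)$ has distinct eigenvalues for a set of $w$ of density one.

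\noindent (ii) If $\rho$ is irreducible, self-dual and of odd dimension, then it is strongly irreducible.
\end{prop}

\pf (i) A general element of a maximal torus has distinct eigenvalues. So the elements with a repeated eigenvalue form a proper closed subset of $H$, and (1.1) applies.

(ii) The weights of a maximal torus are distinct, odd in number and stable under negation. Thus $0$ is a weight, of multiplicity one. The isomorphism classes of the irreducible $H^0$-summands of $\rho$ are permuted transitively by $H$, and conjugation preserves the property of having a zero weight. Every summand therefore has a zero weight, so there is only one summand. \eop

\begin{prop}
An $\ell$-adic representation of $\Gamma_{\Q}$ which is unramified outside $\ell$ and crystalline at $\ell$ has connected monodromy group.
\end{prop}

\pf A faithful representation of $H/H^0$ belongs to the tensor category generated by the given representation. It is therefore unramified outside $\ell$ and crystalline at $\ell$. Having finite image, it is unramified at $\ell$ also, and so it is trivial by Minkowski's theorem. \eop

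\subsection{A criterion for semisimplicity.}

This is Step B of the Introduction. The comparison of weights which begins the proof is of the kind used in \cite{nek} and \cite{fn}.

\begin{prop}
Let $V$ be an $\ell$-adic representation of $\Gamma_K$, let $\rho_1,\ldots,\rho_m$ be strongly irreducible $\ell$-adic representations of $\Gamma_K$, and let
$$W=\bigotimes_{j=1}^m \End(\rho_j)^{\otimes N}$$
for some $N\geq 1$. Suppose that, for all $w$ in a set of places of density one,

\noindent (a) $\Phi_w$ acts semisimply on $V$, and

\noindent (b) every quotient of two eigenvalues of $\Phi_w$ on $V$ is an eigenvalue of $\Phi_w$ on $W$.

\noindent Then $V$ is semisimple.
\end{prop}

\pf The hypotheses persist over a finite extension of $K$, because the places of relative degree one have density one. So we may assume that the monodromy group $H$ of $V\oplus\rho_1\oplus\cdots\oplus\rho_m$ is connected. Let $U$ be its unipotent radical and $T$ a maximal torus. We identify $T$ with a maximal torus of the connected reductive group $R=H/U$.

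For $h\in H$, let $P_h$ be the characteristic polynomial of $h$ on $W$. The eigenvalues of $h$ on $\End(V)$ are the quotients of its eigenvalues on $V$. Thus (b) says that $P_h(h|\End(V))$ is nilpotent when $h=\Phi_w$. This is a closed condition, so it holds for all $h\in H$. If $\xi$ is a weight of $T$ on $\End(V)$, it follows that the function $\prod_\eta(\xi-\eta)$ vanishes on $T$, the product being over the weights $\eta$ of $W$. As $T$ is irreducible, $\xi$ is a weight of $W$.

Each $\rho_j$ is an irreducible representation of $H$, and so factors through $R$. By Schur's lemma the center of $R$ acts trivially on $W$. The characters of $T$ which are trivial on the center are exactly the elements of the root lattice of $R$. We conclude that \emph{all weights of $T$ on $\End(V)$ lie in the root lattice}.

Let $H_V$ and $T_V$ be the images of $H$ and $T$ in $GL(V)$. Then $T_V$ is a maximal torus of $H_V$. Let $\mathfrak{u}\subseteq\End(V)$ be the image of the Lie algebra of $U$, and suppose that $\mathfrak{u}\neq 0$. An irreducible $H$-submodule of $\mathfrak{u}$ is an irreducible representation of $R$ whose highest weight lies in the root lattice. Such a representation has the weight $0$. Hence $\mathfrak{u}$ contains a non-zero element fixed by $T$. This element is nilpotent, so it is not in the Lie algebra of $T_V$. The centralizer $C$ of $T_V$ in $H_V$ therefore satisfies $\dim C>\dim T_V$.

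Every semisimple element of the connected group $H_V$ is conjugate to an element of $T_V$. The semisimple elements thus form the image of the map
$$H_V/C\times T_V\longrightarrow H_V,\qquad (h,t)\longmapsto hth^{-1},$$
whose source has dimension less than $\dim H_V$. But (a) implies that they are Zariski dense. This contradiction shows that $\mathfrak{u}=0$, so $H_V$ is reductive. \eop

\noindent\textbf{Remark.} Condition (a) is not enough by itself. A general upper triangular matrix in $GL(2)$ is semisimple.

\section{Automorphic Forms}

From now on $F$ is a totally real field, and we identify $\Ql$ with $\mathbf{C}$ by an isomorphism $\iota$. For a finite place $v$ of $F$, we write $q_v$ for the order of the residue field.

\subsection{Parameters.}

A \emph{parameter} of genus $g$ is a formal sum
$$\psi=\Pi_0[d_0]\oplus\cdots\oplus\Pi_r[d_r],$$
where $d_j\geq 1$ and $\Pi_j$ is a self-dual unitary cuspidal automorphic representation of $GL(n_j,\A_F)$, subject to two conditions.

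\medskip
\noindent (i) The integers $m_j=n_jd_j$ have sum $2g+1$, with $m_0$ odd and the others even.

\medskip
\noindent (ii) At each infinite place, the $2g+1$ numbers $a+(d_j-1)/2-k$ are distinct integers. Here $0\leq j\leq r$, $0\leq k<d_j$, and $a$ runs over the $n_j$ entries of the infinitesimal character of $\Pi_j$.

\medskip
\noindent The parameter is \emph{simple} if $r=0$. If $\Pi_j$ is unramified at $v$, with Satake parameter $c_v(\Pi_j)$, put
$$c_v(\psi_j)=c_v(\Pi_j)\otimes \mathrm{Diag}\bigl(q_v^{(d_j-1)/2},q_v^{(d_j-3)/2},\ldots,q_v^{(1-d_j)/2}\bigr),$$
and let $c_v(\psi)$ be the direct sum of the $c_v(\psi_j)$.

\subsection{Galois representations.}

By (ii), $\Pi_j\otimes|\det|^{(n_j-d_j)/2}$ is regular algebraic and polarizable. There is therefore a semisimple $\ell$-adic representation $\rho_j=\rho_{\Pi_j}$ of $\Gamma_F$, of dimension $n_j$, with the following properties (see \cite{blggt}, Theorem 2.1.1, and \cite{car1}).

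\medskip
\noindent (G1) If $v\nmid\ell$ and $\Pi_j$ is unramified at $v$, then $\rho_j$ is unramified at $v$, and $\rho_j(\Phi_v)$ has the same eigenvalues as $q_v^{(d_j-1)/2}c_v(\Pi_j)$. The eigenvalues of $c_v(\Pi_j)$ have absolute value $1$.

\medskip
\noindent (G2) If $v|\ell$, then $\rho_j$ is de Rham at $v$, and crystalline if $\Pi_j$ is unramified at $v$. Its Hodge--Tate weights are given by the infinitesimal character of $\Pi_j$.

\medskip
\noindent Put
$$\sigma_\psi=\bigoplus_{j=0}^r\ \bigoplus_{k=0}^{d_j-1}\rho_j(k).$$
By (G1), $\sigma_\psi(\Phi_v)$ has the same eigenvalues as $c_v(\psi)$ for almost all $v$. By (G2), the Hodge--Tate weights of $\sigma_\psi$ are the integers of (2.1)(ii). So $\sigma_\psi$ is regular, and so is each $\rho_j$.

\subsection{Irreducibility.}

The next statement collects known results.

\begin{prop}
Let $\Pi$ be one of the cusp forms occurring in a parameter, on $GL(n,\A_F)$. Then $\rho_\Pi$ is irreducible, for every $\iota$,

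\noindent (i) for all $\ell$, if $\Pi$ is square integrable at some finite place;

\noindent (ii) for a set of $\ell$ of density one, if $n$ is odd and $7\nmid n$;

\noindent (iii) for a set of $\ell$ of positive density in general. One such set can be chosen for any finite collection of $\Pi$'s.
\end{prop}

\pf In case (i), local-global compatibility (\cite{car1}, \cite{car2}, applied over a CM quadratic extension split at the place) shows that the Weil--Deligne representation of $\rho_\Pi$ at that place is indecomposable. As $\rho_\Pi$ is semisimple, it is irreducible. Case (ii) is contained in the main theorem of Feng and Whitmore (\cite{fw}).

For (iii), Theorem 1.7 of \cite{pt} provides a CM field $M_\Pi$, containing the coefficient field, and a set of primes $\ell$ of density one, such that $\rho_\Pi$ is irreducible at each prime of $M_\Pi$ above such an $\ell$ which is stable under complex conjugation. Given finitely many $\Pi$, choose a Galois CM extension $M$ of $\Q$ containing all the $M_\Pi$. Complex conjugation is central in $Gal(M/\Q)$. If it is the Frobenius of $\ell$, it fixes every prime of $M$ above $\ell$. These $\ell$ have positive density, and we remove from them finitely many sets of density zero. \eop

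\section{Cohomology of Hilbert--Siegel varieties}

\subsection{Notation.}

Let $g\geq 2$, and let $G$ be the subgroup of $Res_{F/\Q}GSp(2g)$ on which the similitude factor lies in $\mathbf{G}_m$. Its Shimura varieties $Sh_U$, for $U\subset G(\A_f)$ open, compact and neat, are the \emph{Hilbert--Siegel varieties}. They are of PEL type C and are defined over $\Q$. The boundary of the minimal compactification $Sh_U^*$ has codimension at least $2$.

Fix an irreducible algebraic representation of $G$ over $\Ql$, with associated local system $\mathcal{V}$, and put
$$IH^i=\varinjlim_U IH^i(Sh^*_{U,\overline{\Q}},\mathcal{V}).$$
By Zucker's conjecture (\cite{looi}, \cite{ss}) and \cite{bc}, this is a semisimple admissible $G(\A_f)$-module. Hence
$$IH^i=\bigoplus_{\pi_f}\pi_f\otimes V^i(\pi_f),$$
where the multiplicity spaces $V^i(\pi_f)$ are $\ell$-adic representations of $\Gamma_\Q$. The local system $\mathcal{V}$ is pure. By the purity of intersection cohomology (\cite{bbd}), for almost all $p$ the eigenvalues of $\Phi_p$ on $V^i(\pi_f)$ all have the same absolute value.

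Call a prime $p$ \emph{split} if it splits completely in $F$. Then $G$ is split over $\Q_p$, and the adjoint group of its dual group $\Gh$ is $\prod_{v|p}SO(2g+1)$. If $\pi_p$ is unramified, the image of its Satake parameter in this product is a family of semisimple classes $c_v(\pi)\in SO(2g+1)$. We say that $\pi_f$ \emph{has parameter} $\psi$ if, for almost all split $p$ and all $v|p$, the matrices $c_v(\pi)$ and $c_v(\psi)$ have the same eigenvalues.

Let $(r_\mu,Y)$ be the irreducible representation of $\Gh$ defined by the Hodge cocharacter $\mu$. Its pullback to $\prod_{v|p}Spin(2g+1)$ is the tensor product of the spin representations.

\subsection{The spectral action.}

Let $p\neq\ell$ be split, and let $U^p\subset G(\A_f^p)$ be a neat open compact subgroup. Let $Bun_G$ be the stack of $G_{\Q_p}$-bundles on the Fargues--Fontaine curve, and $D(Bun_G)$ the category of $\Ql$-sheaves on it defined in \cite{fs}. Restriction $i_1^*$ to the open stratum of trivial bundles takes values in the derived category of smooth representations of $G(\Q_p)$. Let $\mathcal{Z}$ be the scheme of $L$-parameters $W_{\Q_p}\rightarrow\Gh$. We need three facts.

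\medskip
\noindent (S1) (\cite{chz}, Theorem 1.2(3) and Remark 1.3.) There is an object $\mathcal{F}$ of $D(Bun_G)$ such that the cohomology groups of $i_1^*T_\mu\mathcal{F}$ are the groups $(IH^i)^{U^p}$, equivariantly for $G(\Q_p)\times W_{\Q_p}$. Here $T_\mu$ is the Hecke operator attached to $Y$.

\medskip
\noindent (S2) (\cite{fs}, Section X.1.) The monoidal category of perfect complexes on $\mathcal{Z}/\Gh$ acts on $D(Bun_G)$. The vector bundle $\mathcal{Y}$ defined by $Y$ acts as $T_\mu$, and the tautological action of $W_{\Q_p}$ on $\mathcal{Y}$ induces its action on $T_\mu$.

\medskip
\noindent (S3) (\cite{fs}, Sections IX.4 and IX.5, and Theorem I.9.6.) Under (S2) and $i_1^*$, the invariant functions on $\mathcal{Z}$ act through the Bernstein center of $G(\Q_p)$. On an irreducible $\pi_p$ they act by evaluation at its semisimple parameter $\varphi_{\pi_p}$. This parameter is compatible with class field theory and with parabolic induction, and so it is the Satake parameter when $\pi_p$ is unramified.

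\medskip
\noindent The usual changes of normalization shift degrees, multiply Frobenius by a scalar, or dualize $Y$ or the parameter. None of these affects what follows, since a semisimple element of $SO(2g+1)$ is conjugate to its inverse.

\subsection{Level one.}

Let $F=\Q$. The group $IH^i(\mathcal{A}^*_{g,\overline{\Q}},\mathcal{V})$ is the space of $GSp(2g,\widehat{\mathbf{Z}})$-invariants of $IH^i$. It is thus the direct sum of the $V^i(\pi_f)$ for the finitely many everywhere unramified $\pi_f$ which occur. The following is part of Ta\"{\i}bi's proof of Kottwitz's conjecture in level one (\cite{taibi}, summarized in Section 1.3 there; see also \cite{cpt}).

\medskip
\noindent (T1) Each such $\pi_f$ has a parameter $\psi$, which does not depend on $\ell$. The $\Pi_j$ are unramified at all primes, $c_p(\psi_j)$ may be regarded as an element of $SO(m_j)$, and $c_p(\pi)$ is conjugate to $c_p(\psi)$ for every $p$.

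\medskip
\noindent (T2) For $p\neq\ell$, the module $\bigoplus_iV^i(\pi_f)$ is unramified at $p$. Up to a common scalar, the eigenvalues of $\Phi_p$ on it are those of a lift of $(c_p(\psi_j))_j$ to $\prod_jSpin(m_j)$, acting on
$$spin\otimes spin^{u_1}\otimes\cdots\otimes spin^{u_r}.$$
Here $spin$ is the spin representation of $Spin(m_0)$ and, for $j\geq 1$, $spin^{u_j}$ is \emph{one} of the two half-spin representations of $Spin(m_j)$.

\medskip
\noindent We shall not need to know which of the two it is.

\section{Semisimplicity of Frobenius}

\subsection{Matrix-valued class functions.}

Let
$$\mathcal{C}=\mathcal{O}(\Gh)^{\Gh},\qquad \mathcal{E}=\bigl(\mathcal{O}(\Gh)\otimes\End(Y)\bigr)^{\Gh},$$
where $\Gh$ acts by conjugation. Thus $\mathcal{E}$ is the algebra of equivariant maps $\Gh\rightarrow\End(Y)$, and $\mathcal{C}$ is a central subalgebra. The representation $r_\mu$ is itself an element of $\mathcal{E}$.

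\begin{prop}
Let $t$ be an element of $\Gh$ whose centralizer is a maximal torus $\widehat{T}$. Let $\mathfrak{m}\subset\mathcal{C}$ be the ideal of functions vanishing at $t$, and let $Q$ be the minimal polynomial of $r_\mu(t)$. Then $Q(r_\mu)\in\mathfrak{m}\mathcal{E}$.
\end{prop}

\pf Consider the quotient map $\chi:\Gh\rightarrow \mathrm{Spec}\,\mathcal{C}=\widehat{T}/\Omega$, where $\Omega$ is the Weyl group. If $\chi(x)=\chi(t)$, the semisimple part of $x$ is conjugate to $t$. The unipotent part of $x$ then lies in a torus, and so is trivial. Thus the points of the fiber through $t$ form the conjugacy class of $t$.

The stabilizer of $t$ in $\Omega$ is trivial, so $\widehat{T}\rightarrow\widehat{T}/\Omega$ is \'etale at $t$. Hence $\chi(t)$ is a smooth point and the differential of $\chi$ at $t$ is surjective. It follows that $\chi$ is smooth along the class of $t$, and the fiber is reduced. Its ideal is $\mathfrak{m}\mathcal{O}(\Gh)$.

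The map $x\mapsto Q(r_\mu(x))$ vanishes on the class of $t$. So, if $z_1,\ldots,z_s$ generate $\mathfrak{m}$, we can write $Q(r_\mu)=\sum z_ke_k$ with $e_k\in\mathcal{O}(\Gh)\otimes\End(Y)$. Projecting onto the invariants of the reductive group $\Gh$, we may take the $e_k$ in $\mathcal{E}$. \eop

\subsection{A sharpened congruence relation.}

\begin{prop}
Let $p\neq\ell$ be a split prime at which $\pi_f$ is unramified. Suppose that $c_v(\pi)$ has $2g+1$ distinct eigenvalues for every $v|p$. Then:

\noindent (i) $\Phi_p$ acts semisimply on $V^i(\pi_f)$.

\noindent (ii) Every quotient of two eigenvalues of $\Phi_p$ on $V^i(\pi_f)$ has the form $\prod_{v|p}b_v$, where $b_v$ is a product of $2g$ eigenvalues of $c_v(\pi)$, repetitions being allowed.
\end{prop}

\pf Put $t=\varphi_{\pi_p}(\Phi_p)$. By (S3), its image in the adjoint group is conjugate to $(c_v(\pi))_v$. An element of $SO(2g+1)$ with distinct eigenvalues has a maximal torus as its centralizer. Hence the same is true of $t$ in $\Gh$. Let $Q$ and $\mathfrak{m}$ be as in Proposition 5. The polynomial $Q$ has simple roots, since $t$ is semisimple.

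Evaluation at $\Phi_p$ is a $\Gh$-equivariant morphism $\mathcal{Z}\rightarrow\Gh$. Pulling back by it gives a homomorphism of algebras $\mathcal{E}\rightarrow\End(\mathcal{Y})$, which sends $r_\mu$ to the tautological action of $\Phi_p$.

Choose $U^p$ so small that $\pi_f$ has non-zero $U^p$-invariants. By (S1) and (S2), the algebra $\mathcal{E}$ acts on $(IH^i)^{U^p}$, and $r_\mu$ acts as a non-zero scalar multiple $c\,\Phi_p$ of Frobenius. By (S3), the subalgebra $\mathcal{C}$ acts through the Bernstein center, and $\mathfrak{m}$ annihilates every $G(\Q_p)$-submodule isomorphic to $\pi_p$. In particular it annihilates $(\pi_f)^{U^p}\otimes V^i(\pi_f)$. Since $\mathfrak{m}$ is central in $\mathcal{E}$, Proposition 5 gives
$$Q(c\,\Phi_p)=0\quad\mbox{on } V^i(\pi_f).$$
This proves (i).

It also shows that a quotient of two eigenvalues of $\Phi_p$ is the value at $t$ of a difference of two weights of $Y$. The weights of the spin representation are the $\frac12(\pm e_1\pm\cdots\pm e_g)$, where $0$ and the $\pm e_k$ are the weights of the standard representation. A difference of two of them is a sum of at most $g$ of the $\pm e_k$. Adding the weight $0$ as often as necessary, we obtain (ii). \eop

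\subsection{Proof of Theorem 3.}

Let $\psi$ be one of the finitely many parameters of (T1). Form $\sigma_\psi$ for one auxiliary prime $\ell_0$. It is regular, unramified outside $\ell_0$ and crystalline at $\ell_0$, by (2.2). Its monodromy group is connected by Proposition 2. By Proposition 1(i), the set $P_\psi$ of primes $p$ for which $c_p(\psi)$ has distinct eigenvalues has density one. This set is defined without reference to any $\ell$.

If $p$ lies in all the $P_\psi$ and $\ell\neq p$, Proposition 6(i) applies to every summand $V^i(\pi_f)$ of (3.3). \eop

\section{Semisimplicity of the Galois action}

\subsection{The general statement.}

Let $\pi_f$ have parameter $\psi$, and put $V=V^i(\pi_f)$. Consider the following condition.

\begin{quote}
(E) For almost all split $p$ such that $c_v(\psi)$ has distinct eigenvalues for every $v|p$, each quotient of two eigenvalues of $\Phi_p$ on $V$ has the form
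$$\prod_{v|p}\ \prod_{j=0}^r b_{v,j},$$
where $b_{v,j}$ is a product of $2g$ eigenvalues of $c_v(\psi_j)$, repetitions being allowed.
\end{quote}

\noindent What matters in (E) is that the number of eigenvalues taken from each $\psi_j$ is even.

\begin{prop}
Suppose that (E) holds and that $\rho_0,\ldots,\rho_r$ are strongly irreducible. Then $V$ is a semisimple representation of $\Gamma_\Q$.
\end{prop}

\pf Let $K$ be a finite Galois extension of $\Q$ containing $F$. For each embedding $\tau:F\rightarrow K$, let $\rho_j^\tau$ and $\sigma_\psi^\tau$ be the restrictions of $\rho_j$ and $\sigma_\psi$ to $\Gamma_K$ by means of $\tau$. The $\rho_j^\tau$ are strongly irreducible. Enlarging $K$, we may assume that every $\sigma_\psi^\tau$ has connected monodromy group. We shall apply Proposition 3 to $V|_{\Gamma_K}$ and
$$W=\bigotimes_{\tau}\ \bigotimes_{j=0}^r\End(\rho_j^\tau)^{\otimes g}.$$

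Consider the places $w$ of $K$ which are unramified and of degree one over $\Q$, and at which each $\sigma_\psi^\tau(\Phi_w)$ has distinct eigenvalues. They have density one, by Proposition 1(i). We discard finitely many of them, so that (G1), (E), purity and the equality of eigenvalues of $c_v(\pi)$ and $c_v(\psi)$ hold above the residue characteristic $p$ of $w$, and so that $p\neq\ell$.

For such a $w$, the prime $p$ is split, $\Phi_w$ is a Frobenius element $\Phi_p$, and $\tau\mapsto v=\tau^{-1}(w)$ is a bijection onto the places of $F$ above $p$. The eigenvalues of $c_v(\pi)$ are those of $\sigma_\psi^\tau(\Phi_w)$, and so are distinct. Proposition 6(i) now gives condition (a) of Proposition 3.

To check (b), let $\beta$ be a quotient of two eigenvalues of $\Phi_w$ on $V$. An eigenvalue of $c_v(\psi_j)$ is an eigenvalue of $c_v(\Pi_j)$ multiplied by a power of $p^{1/2}$. Hence (E) gives
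$$\beta=p^{k/2}\prod_{v|p}\ \prod_{j=0}^r\ \prod_{s=1}^{2g}a_{v,j,s},$$
where $k\in\mathbf{Z}$ and each $a_{v,j,s}$ is an eigenvalue of $c_v(\Pi_j)$. Now $|\beta|=1$ by the purity of $V$, and $|a_{v,j,s}|=1$ by (G1). Therefore $k=0$.

Since $\Pi_j$ is self-dual, the eigenvalues of $c_v(\Pi_j)$ are stable under inversion. A product of two of them is thus also a quotient of two of them, that is, an eigenvalue of $\Phi_w$ on $\End(\rho_j^\tau)$. Grouping the $a_{v,j,s}$ in pairs, we see that $\beta$ is an eigenvalue of $\Phi_w$ on $W$.

By Proposition 3, $V$ is semisimple over $K$, and hence over $\Q$. \eop

\subsection{Proof of Theorem 2.}

For a simple parameter $\Pi[d]$, condition (E) is Proposition 6(ii). Both $n$ and $d$ are odd. By (G1), the Tate twist $\rho_\Pi((d-1)/2)$ is self-dual, and it is regular by (2.2). If it is irreducible, Proposition 1(ii) shows that it is strongly irreducible, and then so is $\rho_\Pi$. Proposition 7 gives the first assertion. The other three follow from Proposition 4. \eop

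\subsection{Proof of Theorem 1.}

We first prove the sharper statement announced in the Introduction.

\begin{prop}
Let $F=\Q$, let $\pi_f$ be everywhere unramified, and let $\psi$ be its parameter. Let $\ell$ be any prime such that $\rho_0,\ldots,\rho_r$ are irreducible. Then $V^i(\pi_f)$ is semisimple for every $i$.
\end{prop}

\pf By (T1), (G1) and (G2), each $\rho_j$ is unramified outside $\ell$ and crystalline at $\ell$. Its monodromy group is connected by Proposition 2, so it is strongly irreducible.

It remains to verify (E). By (T2), a quotient of two eigenvalues of $\Phi_p$ is a product $\prod_jb_j$. Here $b_0$ is the value at $c_p(\psi_0)$ of a difference of two weights of the spin representation. For $j\geq 1$, $b_j$ is the value at $c_p(\psi_j)$ of a difference of two weights of the \emph{same} half-spin representation.

As in (4.2), $b_0$ is a product of at most $g$ eigenvalues of $c_p(\psi_0)$. Since $m_0$ is odd, $1$ is an eigenvalue of this element of $SO(m_0)$, and we can bring the number of factors up to $2g$.

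For $j\geq 1$, two weights of the same half-spin representation differ in an even number of signs. So $b_j$ is a product of an even number of eigenvalues of $c_p(\psi_j)$, and this number is at most $m_j/2\leq g$. Inserting pairs of mutually inverse eigenvalues, we again bring it up to $2g$.

Thus (E) holds, and Proposition 7 applies. \eop

\noindent For fixed $g$ and fixed coefficients, only finitely many $\Pi_j$ occur in (3.3). By Proposition 4(iii), there is a set of primes $\ell$ of positive density for which all the $\rho_j$ are irreducible. For these $\ell$, Proposition 8 shows that
$$IH^i(\mathcal{A}^*_{g,\overline{\Q}},\mathcal{V}_\ell)\otimes\Ql$$
is a direct sum of semisimple representations. A representation which becomes semisimple over $\Ql$ is semisimple over $\Q_\ell$, and Theorem 1 follows. \eop

\noindent\textbf{Remark.} The representation attached to an elliptic cuspidal eigenform of level one is irreducible for every $\ell$ (\cite{ribet}). By Proposition 2 its monodromy group is connected, and so contains $SL(2)$. All its symmetric powers are therefore irreducible. Hence Proposition 8 applies to \emph{every} $\ell$ when each $\Pi_j$ is trivial or a symmetric power of such a form. This covers the parameters of Ikeda lifts, and the example $Sym^6$ of the Introduction.

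\end{document}
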